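\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{times}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{{\mathbb I}}
\def\G{\overline G}
\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{On extremes of a random walk with positive drift\\
over a time interval with an arbitrary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a random walk with jumps $\xi_n$, finite drift $a>0$ and running maximum $M_n$.
We find necessary and sufficient conditions for the relation
$\P\{M_\tau>x\}\sim\P\{S_\tau>x\}\sim\P\{\tau>x/a\}$ to hold for every time $\tau$
that has a given distribution $G$ and is independent of the future of the walk.
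No regularity of $G$ and no moment of the jumps beyond the first is assumed.
For intermediate regularly varying $G$, the criterion reduces to the sufficient condition
of Foss and Korshunov. For the Weibull tail $e^{-x^\beta}$, it says that $\beta<1/3$ and
$\E\exp(\lambda|\xi_1|^{\beta/(1-\beta)})<\infty$ for all $\lambda$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a random walk $S_0=0$, $S_n=\xi_1+\ldots+\xi_n$, whose jumps are independent copies
of a random variable $\xi$ with non-degenerate distribution $F$ and mean $a\in(0,\infty)$.
Put $M_n=\max_{k\le n}S_k$. Let $\tau$ be a random time whose distribution $G$ on
$\{0,1,\ldots\}$ has unbounded support, and write $\G(x)=\P\{\tau>x\}$. We ask when
\begin{equation}\label{asy}
\P\{M_\tau>x\}\ \sim\ \P\{S_\tau>x\}\ \sim\ \G(x/a)\quad\mbox{as }x\to\infty.
\end{equation}

For $\tau$ independent of the walk, the question goes back to Stam \cite{Stam} and
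Schmidli \cite{Schmidli}. Much of the later work assumes that $G$ is
{\it intermediate regularly varying}, that is, $\G(x+o(x))\sim\G(x)$; see Robert and Segers
\cite[Theorems 3.1 and 3.2]{RS}, Ale\v skevi\v cien\.e et al.\ \cite{ALS} and
Denisov et al.\ \cite{DFK}.

Independent times with lighter tails were studied by Asmussen et al.\ \cite{AKS},
Foss and Korshunov \cite{FK0} and Jelenkovi\'c et al.\ \cite{JMZ}; see also
\cite[Theorem 4.2]{RS}. The relevant property there is $\G(x+\sqrt x)\sim\G(x)$,
which for the Weibull tail $e^{-x^\beta}$ means $\beta<1/2$.
In Theorem 4.1 of \cite{RS}, the asymptotics for $S_\tau$ are proved under arbitrary
dependence, provided that $\xi$ is non-negative and light-tailed and that $G$ is in the Gumbel
domain of attraction with an auxiliary function growing faster than $x^{2/3}$.
For Weibull tails, this sufficient condition reads $\beta<1/3$.

Our starting point is the recent paper of Foss and Korshunov \cite{FK}. It deals with the
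following class of times, which is due to Kolmogorov and Prokhorov \cite{KP} and contains
both stopping times and independent times.

\begin{definition}
A finite random time is {\it independent of the future} if it is a stopping time for a
filtration $\{\F_n\}_{n\ge0}$ to which the walk is adapted and such that $\F_n$ is independent
of $\{\xi_i,\ i>n\}$ for all $n$. The class of all such times with distribution $G$,
on all probability spaces, is denoted by $\T(G)$.
\end{definition}

Put $m(x)=\E(\tau\wedge x)$. The main theorem of \cite{FK} says that \eqref{asy} holds for all
$\tau\in\T(G)$ if $G$ is intermediate regularly varying and
\begin{equation}\label{FK}
m(x)\P\{|\xi|>x\}=o(\G(x))\quad\mbox{as }x\to\infty.
\end{equation}

In this paper we describe all pairs $(F,G)$ for which that conclusion is true.
In particular, \eqref{FK} is always necessary, but it is not sufficient for lognormal or
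Weibull tails. The exponent $2/3$ of \cite{RS} turns out to be the true threshold already
within $\T(G)$. Necessity always refers to the whole class $\T(G)$: a particular time,
such as an independent one, may satisfy \eqref{asy} under weaker conditions.

Instead of a regularity assumption on $G$, we use the following quantities.

\begin{definition}
For $\eta\in(0,1)$, the {\it $\eta$-scale} of $G$ at an integer $n$ is
$$
h_\eta(n):=\min\{l\ge1:\ \G(n+l)\le(1-\eta)\G(n)\}.
$$
\end{definition}

Thus $G$ is long-tailed, that is, $\G(n+1)\sim\G(n)$, if and only if $h_\eta(n)\to\infty$
for every $\eta$.

Throughout, $X=\xi-a$, $X_k=\xi_k-a$, $Z_n=S_n-an$ and $Z_n^*=\max_{k\le n}|Z_k|$.
By $\tau_0$ we denote a time with distribution $G$ that is independent of the walk.
An {\it auxiliary} random variable is one that is independent of everything introduced
before it; such variables are adjoined to $\F_0$. To {\it thin} an event is to intersect it
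with an auxiliary event. We often use the fact that, if $\sigma$ is a stopping time, then so
is every $\F_\sigma$-measurable time $\sigma'\ge\sigma$. The letters $c$ and $C$ stand for
positive constants, and $f\asymp g$ means that $f=O(g)$ and $g=O(f)$.

Section \ref{sec:main} contains the criterion, and Section \ref{sec:expl} turns it into
explicit conditions. The proof relies on two non-asymptotic bounds, obtained in
Section \ref{sec:bounds}, and on a perturbation argument given in Section \ref{sec:prol}.

\section{The case of an arbitrary distribution of $\tau$}\label{sec:main}

A time in $\T(G)$ has to stop a prescribed proportion of the trajectories at each step,
but it may choose which ones. We first define a quantity $D(n)$ that measures how far this
selection can move the surviving trajectories by time $n$.

Fix $n\ge1$ and, for $j\ge0$, put
$$
p_j:=\G(n)\exp(2^{j+2}-4),\qquad
t_j:=\#\{0\le k<n:\ \G(k)\ge p_j\},\qquad N_j:=t_j-t_{j+1}.
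$$
Then $n=t_0\ge t_1\ge\ldots$, and
\begin{equation}\label{tj}
\G(k)\ge p_j\ \mbox{ for }k<t_j,\qquad \G(k)\le p_j\ \mbox{ for }k\ge t_j.
\end{equation}
The $N_j$ steps in $(t_{j+1},t_j]$ form {\it block $j$}, so the blocks are numbered backwards
in time. Doubly exponential levels of this kind are familiar from Talagrand's generic
chaining \cite{T}. Define
\begin{align*}
z_j&:=\min\bigl\{z\ge0:\ \P\{Z^*_{N_j}>z\}\le e^{-2^j}\bigr\},\\
y_{i,j}&:=\min\bigl\{y\ge0:\ (m(t_i)-m(t_j))\P\{|X|>y\}\le p_i\bigr\},\quad 0\le i<j,
\end{align*}
and
$$
U(n):=\sum_{j\ge0}z_j,\qquad
V(n):=\max_{r\ge1,\ 0\le j_0<\ldots<j_r}\ \sum_{l=1}^r y_{j_{l-1},j_l},\qquad
D(n):=1+U(n)+V(n).
$$
Here $U(n)$ is the gain from keeping only the best trajectories in each block, and $V(n)$ is
the gain from selecting a succession of big jumps. Both depend on $F$ and $G$ only.
Theorem \ref{thm:mom} below replaces the quantiles $z_j$ by truncated moments of $F$.

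\begin{theorem}\label{thm:main}
Let $F$ be any non-degenerate distribution with mean $a\in(0,\infty)$, and let $G$ be any
distribution on $\{0,1,\ldots\}$ with unbounded support. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\P\{S_\tau>x\}\sim\G(x/a)$ as $x\to\infty$, for each $\tau\in\T(G)$.
\item[\rm(b)] Uniformly in $\tau\in\T(G)$, the relations \eqref{asy} hold and, moreover,
\begin{equation}\label{symm}
\P\{a\tau\le x<M_\tau\}+\P\{S_\tau\le x<a\tau\}=o(\G(x/a))\quad\mbox{as }x\to\infty.
\end{equation}
\item[\rm(c)] For all $\eps>0$ and $\eta\in(0,1)$, as $n\to\infty$,
\begin{align}
m(n)\P\{|X|>\eps h_\eta(n)\}&=o(\G(n)),\label{A}\\
D(n)&=o(h_\eta(n)).\label{B}
\end{align}
\end{itemize}
\end{theorem}

By the results of Section \ref{sec:expl}, the criterion takes the following forms.
\begin{itemize}
\item[(i)] If $G$ is intermediate regularly varying, then (c) is equivalent to \eqref{FK}.
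This gives the theorem of \cite{FK}, with uniformity in $\tau$ and with a converse.
\item[(ii)] If $\G(n)\sim e^{-\log^2n}$, then (c) holds if and only if
$\P\{|\xi|>x\}=o(\G(Kx\log x))$ for every $K>0$.
\item[(iii)] If $\G(n)\sim e^{-n^\beta}$ with $0<\beta<1$, then (c) holds if and only if
$$
\beta<1/3\quad\mbox{and}\quad
\E\exp\bigl(\lambda|\xi|^{\beta/(1-\beta)}\bigr)<\infty\ \mbox{ for all }\lambda>0.
$$
So, for $\beta\ge1/3$, \eqref{asy} fails for some $\tau\in\T(G)$ even if the jumps are bounded.
\item[(iv)] If $\E e^{\lambda|\xi|}<\infty$ for some $\lambda>0$ and $G$ is arbitrary,
then (c) holds if and only if $\sum_j\sqrt{2^jN_j}=o(h_\eta(n))$ for every $\eta$.
This condition does not involve $F$.
\end{itemize}

We record some simple facts before the proof. Let $Q(n):=-\log\G(n)$, and let $J=J(n)$ be the
largest $j$ with $t_j\ge1$. Since $p_J\le\G(0)<p_{J+1}$, we have
\begin{equation}\label{J}
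2^{J+2}-4\le Q(n)\le 2^{J+3}+Q(0),\qquad p_{J-1}\le\sqrt{\G(n)}\ \mbox{ if }J\ge1.
\end{equation}
Clearly, $z_i=y_{i,j}=0$ for $i>J$. Put
$$
b(n):=\min\{y\ge0:\ m(n)\P\{|X|>y\}\le\G(n)\}.
$$
Then $y_{i,j}\le b(n)$ for all $i<j$. A chain $j_0<\ldots<j_r$ has at most two non-zero terms
with $j_l\ge J$, so
\begin{equation}\label{top}
\sum_{l:\ j_l\ge J}y_{j_{l-1},j_l}\le2b(n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Dividing the jumps by $a$, we may assume that $a=1$. Obviously, (b) implies (a).

\medskip
{\it (c) implies (b).}
By \eqref{B}, $G$ is long-tailed. Fix $\gamma>0$ and apply Theorem \ref{thm:upper} below with
$b=\gamma h_\eta(n)/(2K)$. As $\eps$ in that theorem is arbitrary, \eqref{A} and \eqref{B} give
\begin{equation}\label{dev}
\sup_{\tau\in\T(G)}\P\{Z^*_{\tau\wedge n}>\gamma h_\eta(n)\}=o(\G(n)).
\end{equation}
For large $x$, let $k$ be the largest integer with $(1-\eta)\G(k)\ge\G(x)$. Then
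$k+h_\eta(k)\le x$ and $\G(k)\sim\G(x)/(1-\eta)$. If $\tau\le k$ and $M_\tau>x$, then
$Z^*_{\tau\wedge k}>h_\eta(k)$. Hence, by \eqref{dev},
$$
\P\{\tau\le x<M_\tau\}\le\G(k)-\G(x)+o(\G(k))=\Bigl(\frac{\eta}{1-\eta}+o(1)\Bigr)\G(x).
$$
Next, let $n=\lceil x\rceil$ and $h=h_\eta(n)$, so that $\G(n+h)\sim(1-\eta)\G(x)$.
If $\tau>n+h$ and $S_\tau\le x$, then either $|Z_n|>h/2$ or
$\inf_{l\ge h}(S_{n+l}-S_n)\le h/2$. The last event is independent of $\{\tau>n\}$, and its
probability tends to zero by the strong law of large numbers. Using \eqref{dev} again, we get
$$
\P\{S_\tau\le x<\tau\}\le(\eta+o(1))\G(x).
$$
Both bounds are uniform in $\tau$, and $\eta$ is arbitrary. This proves \eqref{symm},
which implies \eqref{asy} because $S_\tau\le M_\tau$.

\medskip
{\it (a) implies (c).}
Fix $\eta$ and write $h=h_\eta(n)$. By Theorem \ref{thm:prol} below, $h\to\infty$, and every
time $\sigma$ that is independent of the future and has $\P\{\sigma>k\}=O(\G(k))$ satisfies
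\begin{equation}\label{E}
\P\{\sigma=n,\ |Z_n|>\eps h_\eta(n)\}=o(\G(n))\quad\mbox{for all }\eps>0.
\end{equation}

We first extend this to times that vary with $n$. Let $\sigma_n\le n$ be independent of the
future, with
\begin{equation}\label{adm}
\P\{\sigma_n>0\}\le\sqrt{\G(n)},\qquad\P\{\sigma_n>k\}\le2\G(k)\ \mbox{ for all }k\ge0.
\end{equation}
We claim that
\begin{equation}\label{En}
\P\{\sigma_n=n,\ |Z_n|>\eps h\}=o(\G(n))\quad\mbox{for all }\eps>0.
\end{equation}
Otherwise the left side is at least $c\G(n)$ along a sequence $n_1<n_2<\ldots$.
Put $q_i=\P\{\sigma_{n_i}>0\}$. Passing to a subsequence, we may assume that $\sum_iq_i\le1$
and $\sum_{l>i}q_l\le\G(n_i)$ for all $i$. The event $\{\sigma_{n_i}>0\}$ belongs to $\F_0$,
so conditioning on it preserves both the law of the walk and the independence of the future.
Define $\sigma$ by a random choice at time zero: with probability $q_i$ use $\sigma_{n_i}$
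conditioned to be positive, and with the remaining probability put $\sigma=0$.
If $i$ is the first index with $n_i>k$, then $\P\{\sigma>k\}\le2\G(k)+\G(n_i)\le3\G(k)$.
Yet $\sigma$ violates \eqref{E} along $\{n_i\}$. This proves \eqref{En}.

Let $\sigma_n$ be independent of the walk, equal to $n$ with probability $\G(n)$ and to zero
otherwise. Then \eqref{En} says that $Z_n/h\to0$ in probability. For sums of arbitrary
independent identically distributed terms, Montgomery-Smith's inequality
\cite[Corollary 4]{MS} states that $\P\{Z_n^*>30x\}\le9\P\{|Z_n|>x\}$. Therefore
\begin{equation}\label{typ}
Z_n^*/h\to0\quad\mbox{in probability}.
\end{equation}

Now we prove \eqref{A}. Put $\rho=\P\{|X|>\eps h\}$. Since $\max_{k\le n}|X_k|\le2Z_n^*$,
\eqref{typ} yields $n\rho\to0$. Suppose that $m(n)\rho\ge2c\G(n)$ along a sequence $\{n_i\}$;
we may assume that $\G(n_{i+1})\le\G(n_i)/3$. Along this sequence, the events
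$$
B_n:=\{\tau_0\le n,\ |X_k|>\eps h\mbox{ for some }k\le\tau_0\}\in\F_{\tau_0}
$$
satisfy $\P(B_n)\sim\rho\,\E\{\tau_0;\tau_0\le n\}=\rho m(n)-o(\G(n))$. Also, by \eqref{typ},
$$
\P\{B_n,\ |Z_n|\le\eps h/2\}\le\sum_{k=1}^n\P\{k\le\tau_0\le n\}\,\rho\,
\P\{|Z_{n-1}|>\eps h/2\}=o(\P(B_n)).
$$
After discarding finitely many indices, thin $B_{n_i}$ to an event $B_i'$ of probability
$c\G(n_i)$. Let $\sigma$ be the maximum of $\tau_0$ and of all $n_i$ for which $B_i'$ occurs.
It is finite by the Borel--Cantelli lemma, it is independent of the future, and
$\P\{\sigma>k\}\le(1+2c)\G(k)$. For $n=n_i$,
$$
\P\{\sigma=n,\ |Z_n|>\eps h/2\}\ge(1-o(1))\P(B_i')-\sum_{l>i}\P(B_l')\ge(c/2-o(1))\G(n).
$$
This contradicts \eqref{E}. So \eqref{A} holds, and hence $b(n)=o(h)$.

Finally, let $\sigma_n$ and $L(n)$ be as in Theorem \ref{thm:lower} below.
If $L(n)>2\eps h$ for infinitely many $n$, then that theorem with $x=\eps h$, together with
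\eqref{typ}, contradicts \eqref{En}. Also $z_0+z_1=o(h)$ by \eqref{typ}. Thus
$$
D(n)=1+16L(n)+z_0+z_1+2b(n)=o(h),
$$
which is \eqref{B}.
\end{proof}

\section{Explicit conditions on the two distributions}\label{sec:expl}

In this section we use the inequality of Hoffmann-J{\o}rgensen \cite{HJ} in the following form.
It holds for any independent identically distributed summands, and its proof is recalled in
Section \ref{sec:bounds}:
\begin{equation}\label{HJ}
\P\{Z_N^*>r(z+u)\}\le\P\{Z_N^*>z\}^r+N\P\{|X|>u\},\quad z,u\ge0,\ r=1,2,\ldots
\end{equation}

We begin with a formula that is valid for all $F$ and $G$. The passage between quantiles and
truncated moments follows the idea of Hitczenko and Montgomery-Smith \cite{HM}.
For a given $j$, put $q=2^{j+1}$ and
$$
u_j:=\min\{u\ge0:\ N_j\P\{|X|>u\}\le e^{-q}\},\qquad\widetilde X:=X\I\{|X|\le u_j\}.
$$
Let $w_j:=0$ if $N_j=0$, and otherwise let
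$$
w_j:=N_j|\E\widetilde X|+\sup\Bigl\{\frac qs\Bigl(\frac{N_j}{q}\E|\widetilde X|^s\Bigr)^{1/s}:\
\max(2,q/N_j)\le s\le q\Bigr\}.
$$
Since $m(t_{j-1})-m(t_{j+1})\ge N_jp_j$ and $p_{j-1}/p_j=e^{-q}$, we have
\begin{equation}\label{uj}
u_j\le y_{j-1,j+1}\quad\mbox{for }j\ge1.
\end{equation}

\begin{theorem}\label{thm:mom}
Theorem \ref{thm:main} remains true if $U(n)$ is replaced by $\sum_jw_j$.
\end{theorem}

\begin{proof}
Let $\widetilde Z^*$ be the analogue of $Z^*_{N_j}$ for the truncated jumps.
By Lata{\l}a \cite[Corollary 2]{L}, the supremum in $w_j$ is within absolute constant factors
of the $L^q$ norm of a sum of $N_j$ independent symmetric random variables whose moduli are
distributed as $|\widetilde X|$. Symmetrisation and Doob's inequality then give
$w_j\asymp\|\widetilde Z^*\|_q$, with absolute constants.

By Markov's inequality, $\P\{Z^*_{N_j}>e\|\widetilde Z^*\|_q\}\le2e^{-q}\le e^{-q/2}$, so
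$z_j\le Cw_j$. Conversely, $\P\{\widetilde Z^*>z_j\}\le e^{-q/2}+e^{-q}\le e^{-q/4}$.
By \eqref{HJ}, $\P\{\widetilde Z^*>r(z_j+u_j)\}\le e^{-rq/4}$ for all $r$, whence
$w_j\le C(z_j+u_j)$. It remains to note that $\sum_{j\ge1}u_j\le2V(n)$ by \eqref{uj},
and that \eqref{A} implies $u_0=o(h_\eta(n))$ because $m(n)\ge n\G(n)$.
\end{proof}

\begin{theorem}\label{thm:irv}
For every $G$, the statements of Theorem \ref{thm:main} imply \eqref{FK}.
If $G$ is intermediate regularly varying, then they are equivalent to \eqref{FK}.
\end{theorem}

\begin{proof}
Assume (c). As $G$ is long-tailed, there are integers $n=n(x)<x$ with $\G(n)\sim3\G(x)$,
and then $h_{1/2}(n)\le x$ for large $x$. Therefore
$$
m(x)\P\{|\xi|>x\}\le m(n)\P\{|X|>h_{1/2}(n)/2\}+\G(n)\,x\P\{|\xi|>x\}=o(\G(x)).
$$

Now let $G$ be intermediate regularly varying and let \eqref{FK} hold. Then
$\liminf h_\eta(n)/n>0$ for every $\eta$. Also $\G(x/2)=O(\G(x))$ so, for some $\beta>0$,
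\begin{equation}\label{potter}
\G(t-1)\le C(n/t)^\beta\G(n)\quad\mbox{for }1\le t\le n.
\end{equation}
By \eqref{FK}, \eqref{potter} and the concavity of $m$, we have
$m(n)\P\{|X|>\gamma n\}=o(\G(n))$ for each $\gamma>0$. This gives \eqref{A} and $b(n)=o(n)$.

Let $\mu(t)$ be the least $z\ge0$ with $\P\{Z_t^*>z\}\le e^{-1}$, and put $g=\mu+b$.
Then $g(0)=0$, and $g(t)=o(t)$ by the law of large numbers. By \eqref{tj},
$y_{i,j}\le b(t_i)$, and so $u_j\le b(t_{j-1})$ by \eqref{uj}. Hence \eqref{HJ} with
$r=2^{j+1}$ gives $z_j\le2^{j+1}g(t_{j-1})$ for $j\ge1$. As $z_0\le g(t_0)$,
$$
D(n)\le1+6\sum_{j\ge0}2^jg(t_j).
$$
By \eqref{tj} and \eqref{potter}, $t_j\le Cn\exp(-2^j/\beta)$.
So $D(n)=o(n)$ by dominated convergence, and \eqref{B} follows.
\end{proof}

In the next two results, the collective deviations of the walk are of Gaussian order. Put
$$
W(n):=\sum_{j\ge0}\sqrt{2^jN_j}\ \ge\ \sqrt n.
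$$

\begin{theorem}\label{thm:light}
Let $\E e^{\lambda|\xi|}<\infty$ for some $\lambda>0$, and let $G$ be arbitrary.
The statements of Theorem \ref{thm:main} hold if and only if $W(n)=o(h_\eta(n))$
for all $\eta\in(0,1)$.
\end{theorem}

For instance, $\G(x+x^{2/3})\sim\G(x)$ is sufficient here. Indeed, then $Q(n)=o(n^{1/3})$, so
$W(n)\le\sqrt{2^{J+1}n}=o(n^{2/3})$, while $h_\eta(n)\ge n^{2/3}$ eventually.

\begin{theorem}\label{thm:gumbel}
Let $\G(n)\sim ce^{-R(n)}$ with $R(x)=\int_0^xds/H(s)$, where $H$ is positive and continuous
on $[0,\infty)$, regularly varying at infinity, and $H(x)=o(x)$.
The statements of Theorem \ref{thm:main} hold if and only if $H(x)/x^{2/3}\to\infty$ and
\begin{equation}\label{tail}
\P\{|\xi|>\eps H(x)\}=o(\G(x))\quad\mbox{for all }\eps>0.
\end{equation}
\end{theorem}

The cases (ii) and (iii) of Section \ref{sec:main} correspond to $H(x)=x/(2\log x)$ and
$H(x)=x^{1-\beta}/\beta$ for large $x$. Both theorems follow from one estimate, in which
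$$
\psi(v):=\min\{y\ge0:\ \P\{|X|>y\}\le e^{-v}\},\qquad
\Psi(v):=v\sup_{1\le u\le v}\psi(u)/u.
$$

\begin{lemma}\label{lem:gauss}
If $\E X^4<\infty$, then there is a $C$, depending on $F$ only, such that
\begin{gather}
\sqrt{2^jN_j}\le Cz_j\quad\mbox{whenever }N_j\ge C2^j,\label{zlow}\\
D(n)\le C\Bigl(W(n)+b(n)+\sum_{j=0}^{J+1}\Psi(2^j+\log n+1)\Bigr).\label{Dup}
\end{gather}
\end{lemma}

\begin{proof}
By the central limit theorem, there is a $c>0$ with $\P\{Z_l>c\sqrt l\}>e^{-1}$ for all
large $l$. Split the $N_j$ steps into $2^j$ groups of at least $l=\lfloor N_j/2^j\rfloor$ steps
each. Then $\P\{Z_{N_j}>c2^j\sqrt l\}>e^{-2^j}$, which proves \eqref{zlow}.

Now put $p=2^j$, $N=N_j$ and $v=p+\log n+1$. We show that $z_j\le C(\sqrt{Np}+\Psi(v))$.
We may assume that $N\ge1$ and $\psi(v)>0$, since otherwise $z_j=0$.
Let $\widehat X=X\I\{|X|\le\psi(v)\}$, and represent $|X|$ as $\psi(\zeta)$ with $\zeta$
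standard exponential. Then $|\widehat X|\le\psi(\zeta\wedge v)\le(\zeta\vee1)\Psi(v)/v$.
So, for $|\lambda|\le v/(4\Psi(v))$,
$$
\E\widehat X^2e^{|\lambda\widehat X|}\le\bigl(\E X^4\,\E e^{(\zeta\vee1)/2}\bigr)^{1/2}=:C_1,
\quad\mbox{whence}\quad\E e^{\lambda(\widehat X-\E\widehat X)}\le e^{C_1\lambda^2}.
$$
Take $\lambda=\min\{v/(4\Psi(v)),\sqrt{p/N}\}$. By Doob's inequality, outside an event of
probability $2e^{-p-2}$, the first $N$ centred sums of the truncated jumps are bounded in
modulus by
$$
(C_1p+p+2)/\lambda\le C(\sqrt{Np}+\Psi(v)).
$$
The centring is at most $N|\E\widehat X|\le N(e^{-v}\E X^2)^{1/2}\le C\sqrt N$.
The truncation alters some jump with probability at most $Ne^{-v}\le e^{-p-1}$.
As $2e^{-2}+e^{-1}<1$, the bound for $z_j$ follows.

Finally, $m(t_i)-m(t_j)\le np_j$, so $y_{i,j}\le\psi(2^{j+2}+\log n)$. We use this for
$j\le J-1$, and \eqref{top} for the other terms of $V(n)$. This proves \eqref{Dup}.
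\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:light}]
Both sides of the equivalence imply that $G$ is long-tailed, so we assume that
$Q(k+1)-Q(k)\to0$. By \eqref{tj} and \eqref{J}, $t_{J-1}\to\infty$ and
$Q(t_{J-2})-Q(t_{J-1}-1)\ge2^J$. Hence $N_{J-2}/2^J\to\infty$, and therefore
$$
Q(n)\asymp2^J=o(W(n)).
$$
Now $\Psi(v)\le Cv$, $b(n)\le\psi(Q(n)+\log n)$ and $J=O(\log n)$, so $D(n)=O(W(n))$ by
\eqref{Dup}. By \eqref{zlow}, $W(n)\le C(U(n)+2^J)$, so $W(n)=O(D(n))$.
Thus \eqref{B} is equivalent to $W(n)=o(h_\eta(n))$. This condition also implies \eqref{A},
since the left side of \eqref{A} is at most $Cne^{-\lambda\eps h_\eta(n)}$ and
$Q(n)+\log n=o(W(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
We use standard properties of regular variation from \cite[Section 1.5]{BGT}.
Since $R(n+1)-R(n)\sim1/H(n)$, both sides of the equivalence imply $H(x)\to\infty$, and we
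assume this. Then $h_\eta(n)\sim|\log(1-\eta)|H(n)$, $R(x)/\log x\to\infty$ and
$\E\tau<\infty$. So \eqref{A} is equivalent to \eqref{tail}. Assume \eqref{tail}; then all
moments of $X$ are finite. We have to show that \eqref{B} holds if and only if
$H(n)/n^{2/3}\to\infty$. With $\Lambda:=n/H(n)\to\infty$, the latter means
$\sqrt{n\Lambda}=o(H(n))$.

Let $j$ be the largest integer with $2^{j+4}\le R(n)-R(n/2)$. Then $2^j\asymp\Lambda$, and
block $j$ lies in $[n/2,n]$, where $H\asymp H(n)$. So $N_j\asymp2^jH(n)\asymp n$, and
\eqref{zlow} gives $D(n)\ge c\sqrt{n\Lambda}$. This proves necessity.

Conversely, let $H(x)/x^{2/3}\to\infty$, so that the index $\rho$ of $H$ lies in $[2/3,1]$.
We bound the three terms in \eqref{Dup}. By \eqref{A}, $b(n)=o(H(n))$.

The function $s^{3/2}/H(s)$ has a positive index, so $R(n)-R(t)\le C\Lambda\sqrt{n/t}$ for
$1\le t\le n$. If $t_j\ge1$, then $2^{j+2}-4\le Q(n)-Q(t_j-1)$, and so
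$2^j\le C\Lambda\sqrt{n/t_j}$. Thus $N_j\le t_j\le n\min\{1,(C\Lambda/2^j)^2\}$, whence
$W(n)=O(\sqrt{n\Lambda})=o(H(n))$.

By \eqref{tail}, $\psi(R(x))=o(H(x))$. By Karamata's theorem, $H/R$ is regularly varying with
the positive index $2\rho-1$. Hence $\Psi(R(x))=o(H(x))$ too. The last sum in \eqref{Dup} has
$O(\log\log n)$ terms with $2^j\le\log n+1$, and for large $n$ each of them is at most
$\Psi(R(\sqrt n))=o(\sqrt n)$. In every other term, the argument of $\Psi$ is at most $2^{j+1}$
and, by \eqref{J}, at most $R(n)$. Since $\Psi(v)/v$ is non-decreasing, these terms add up to
at most $2^{J+3}\Psi(R(n))/R(n)=o(H(n))$. So \eqref{B} holds.
\end{proof}

\section{Tail bounds for the centred walk at a random time}\label{sec:bounds}

We recall the decomposition behind \eqref{HJ}; see \cite{HJ,HM}. Given $N$ and $z\ge0$, let
$\kappa_0=0$ and $\kappa_{l+1}=\min\{k>\kappa_l:|Z_k-Z_{\kappa_l}|>z\}$, and let $\nu$ be the
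number of $l\ge1$ with $\kappa_l\le N$. By the strong Markov property and the triangle
inequality,
\begin{equation}\label{nu}
\P\{\nu\ge r\}\le\P\{Z_N^*>z\}^r,\qquad
Z_k^*\le(\nu+1)z+\nu\max_{i\le k}|X_i|\ \mbox{ for }k\le N.
\end{equation}
These two bounds imply \eqref{HJ}.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ there is a $K$, depending on $\eps$ only, such that for all $n\ge1$, $b>0$
and $\tau\in\T(G)$,
$$
\P\{Z^*_{\tau\wedge n}>K(D(n)+b)\}\le\eps\G(n)+m(n)\P\{|X|>b\}.
$$
\end{theorem}

\begin{proof}
The event $\{\tau\ge k\}$ is independent of $X_k$. So, for integers $s\le t$,
\begin{equation}\label{jump}
\P\{|X_k|>y\mbox{ for some }k\in(s,t\wedge\tau]\}\le(m(t)-m(s))\P\{|X|>y\}.
\end{equation}
Let $Y_j$ be the largest $|X_k|$ with $k\le\tau$ in block $j$, and let $Y_j=0$ if there is no
such $k$. By \eqref{jump}, all $Y_j$ are at most $b$ outside an event of probability at most
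$m(n)\P\{|X|>b\}$.

Let $\nu_j$ be the variable $\nu$ constructed from the steps of block $j$ with $z=z_j$.
It is independent of $\F_{t_{j+1}}$, and $\P\{\nu_j\ge r\}\le e^{-r2^j}$. By \eqref{tj},
$$
\sum_j\P\{\tau>t_{j+1},\ \nu_j\ge r\}\le\sum_jp_{j+1}e^{-r2^j}
\le\G(n)\sum_je^{(8-r)2^j}\le\frac\eps2\G(n)
$$
for a suitable $r=r(\eps)$. Outside these events, \eqref{nu} yields
\begin{equation}\label{split}
Z^*_{\tau\wedge n}\le rU(n)+r\sum_{j:\ \nu_j\ge1}Y_j.
\end{equation}

To bound the last sum, consider for $f\ge3$ the event
$$
E_f:=\{2y_{f-3,j+1}+2^{-f}b<Y_j\le b\ \mbox{ for some }j>f\}\in\F_{t_{f+1}}.
$$
If it occurs with an index $j$, then the least integer $l$ with $2^{-l}b<Y_j$ satisfies
$1\le l\le f$ and $2^{-l}b\ge Y_j/2\ge y_{f-3,j+1}$. For a fixed $l$, let $s$ be the least value
of $t_{j+1}$ over all $j>f$ with $y_{f-3,j+1}\le2^{-l}b$, if there are any.
By \eqref{jump} and the definition of $y_{f-3,j+1}$, a jump with $|X_k|>2^{-l}b$ occurs in
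$(s,t_{f-3}\wedge\tau]$ with probability at most $p_{f-3}$. Summing over $l$, we get
$\P(E_f)\le fp_{f-3}$. By independence,
$$
\P\{E_f,\ \nu_f\ge1\}\le fp_{f-3}e^{-2^f}\le fe^{-2^{f-1}}\G(n).
$$
Choose $f_0=f_0(\eps)\ge3$ so that the sum of the right sides over $f\ge f_0$ is at most
$\eps\G(n)/2$, and exclude these events as well.

Let $f_1<f_2<\ldots$ be the finitely many indices $f\ge f_0$ with $\nu_f\ge1$.
Outside all the excluded events, none of the $E_{f_l}$ occurs, so
$$
Y_{f_{l+1}}\le2y_{f_l-3,\,f_{l+1}+1}+2^{-f_l}b,\quad l\ge1.
$$
Since $f_{l+5}-3\ge f_{l+1}+1$, the pairs $(f_l-3,f_{l+1}+1)$ with $l$ in one residue class
modulo $5$ are links of a single chain. Their contributions add up to at most $2V(n)$ for each
class. Bounding $Y_{f_1}$ and $Y_0,\ldots,Y_{f_0-1}$ by $b$, we obtain
$$
\sum_{j:\ \nu_j\ge1}Y_j\le10V(n)+(f_0+2)b.
$$
Together with \eqref{split}, this completes the proof.
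\end{proof}

The next result shows that the deviations allowed by Theorem \ref{thm:upper} can be produced.

\begin{theorem}\label{thm:lower}
Put $L(n):=(U(n)+V(n)-z_0-z_1-2b(n))/16$. For every $n\ge1$ there is a time $\sigma_n\le n$,
independent of the future, which satisfies \eqref{adm} and
$$
\P\{\sigma_n=n,\ |Z_n|\ge L(n)-x\}\ge\tfrac14\G(n)\P\{Z_n^*\le x\}\quad\mbox{for all }x\ge0.
$$
\end{theorem}

\begin{proof}
If $L(n)\le0$, take an independent time equal to $n$ with probability $\G(n)$ and to zero
otherwise. So let $L(n)>0$. A {\it trial} consists of an interval $(s,s']\subseteq(0,n]$,
indices $0\le\beta<\alpha\le J-1$, an auxiliary time $\theta\in[s,s']$ and a gain $g>0$ such that
\begin{gather}
p_\alpha\P\{\theta>k\}\le\G(k)\quad\mbox{for all }k\ge0,\label{tr1}\\
p_\alpha\P\Bigl\{\max_{s\le k\le\theta}|Z_k-Z_s|\ge g\Bigr\}\ge p_\beta/2.\label{tr2}
\end{gather}
We construct two families of trials.

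First, let $j\ge2$ and $z_j>0$. Take the interval $(t_{j+1},t_j]$, $\alpha=j-1$, $\beta=j-2$,
$\theta=t_j$ and $g=z_j$. Then \eqref{tr1} follows from \eqref{tj}, and \eqref{tr2} from
$\P\{Z^*_{N_j}\ge z_j\}\ge e^{-2^j}=p_{j-2}/p_{j-1}$.

Second, fix a chain attaining $V(n)$, and let $y_{i,j}>0$ be one of its terms with $j\le J-1$.
Take the interval $(t_j,t_i]$, $\alpha=j$, $\beta=i$, $g=y_{i,j}/2$, and
$\P\{\theta>k\}=\G(k)/p_j$ for $t_j\le k<t_i$. By \eqref{tj}, this defines a distribution
satisfying \eqref{tr1}. The number $\rho:=p_i/(m(t_i)-m(t_j))$ satisfies
$\rho\le\P\{|X|\ge y_{i,j}\}$ and $\rho(t_i-t_j)\le1$. So the probability that
$|X_k|\ge y_{i,j}$ for some $k\in(t_j,\theta]$ is at least
$$
\E\bigl(1-(1-\rho)^{\theta-t_j}\bigr)\ge\frac\rho2\,\E(\theta-t_j)=\frac{p_i}{2p_j},
$$
and \eqref{tr2} follows.

By \eqref{top}, the total gain of the two families is at least $8L(n)$. Keep the family with
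the larger total gain, list its trials in the order of time, and keep either the odd or the
even ones, whichever have the larger total gain. For each of these, \eqref{tr2} holds with
$p_\beta/4$ on the right and with one of $\pm(Z_k-Z_s)$ in place of the modulus. Keep the
trials corresponding to the sign with the larger total gain; by symmetry of the argument, let
it be plus. We are left with trials $l=1,\ldots,r$ such that
$$
s_l'\le s_{l+1},\qquad\alpha_{l+1}<\beta_l,\qquad g_1+\ldots+g_r\ge L(n).
$$

Put $\pi_l=p_{\alpha_l}$ for $l\le r$ and $\pi_{r+1}=\G(n)/4$. Let
$\kappa_l=\min\{k>s_l:Z_k-Z_{s_l}\ge g_l\}$. As $p_{j+1}\ge4p_j$ for all $j$, we have
$\pi_l\P\{\kappa_l\le\theta_l\}\ge p_{\beta_l}/4\ge\pi_{l+1}$. Thin $\{\kappa_l\le\theta_l\}$ to
an event $A_l$ of probability $\pi_{l+1}/\pi_l$. Let $A_0$ be an auxiliary event of probability
$\pi_1$, and put $\theta_0=0$. The events $A_0,\ldots,A_r$ are independent, and
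$A_l\in\F_{\theta_l}$.

Define $\sigma_n=\theta_l$ if $A_l$ is the first of these events to fail, and $\sigma_n=n$ if
all of them occur. This is a stopping time, and $\P\{\sigma_n>0\}\le\pi_1\le\sqrt{\G(n)}$ by
\eqref{J}. For $k<n$, let $l$ be the first index with $s_l'>k$. Then
$$
\P\{\sigma_n>k\}\le\pi_l\P\{\theta_l>k\}+\pi_{l+1}\le2\G(k),
$$
where for $l<r$ we have also used \eqref{tr1} for the trial $l+1$. If there is no such $l$, then
$\P\{\sigma_n>k\}=\pi_{r+1}\le\G(k)$. Thus \eqref{adm} holds.

The event $A=A_0\cap\ldots\cap A_r$ has probability $\G(n)/4$. On $A$, the steps $X_k$ with
$k\in\bigcup_l(s_l,\kappa_l]$ add up to at least $L(n)$. Given $A$ and the values of
$\kappa_1,\ldots,\kappa_r$, the remaining steps are independent copies of $X$.
The sum of those up to time $n$ is at least $-x$ with conditional probability at least
$\P\{Z_n^*\le x\}$, and the result follows.
\end{proof}

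\section{Prolongation of random times}\label{sec:prol}

The statement (a) of Theorem \ref{thm:main} compares two distributions only. A priori,
trajectories that the walk carries above $x$ might compensate for those that it leaves below
$x$. In this section we show that such a compensation cannot take place for all times in $\T(G)$.

\begin{theorem}\label{thm:prol}
Let $a=1$ and $\P\{S_\tau>x\}\sim\G(x)$ for each $\tau\in\T(G)$. Then $G$ is long-tailed.
Moreover, \eqref{E} holds for every $\eta\in(0,1)$ and every time $\sigma$ that is independent
of the future and satisfies $\P\{\sigma>k\}=O(\G(k))$.
\end{theorem}

The hypotheses of this theorem are in force throughout the section. Let $\T^*$ be the class of
times $\tau$ that are independent of the future and satisfy $\P\{\tau=k\}\le CG\{k\}$ for some
$C>1$ and all $k$. Let $S'$ be a copy of the walk that is independent of everything else.
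Then
\begin{equation}\label{Delta}
\Delta_\tau(x):=\P\{S_\tau>x\}-\P\{S'_\tau>x\}=o(\G(x))\quad\mbox{for all }\tau\in\T^*.
\end{equation}
Indeed, use $\tau$ with probability $1/C$, and otherwise use an auxiliary time chosen so that
the mixture $\tau'$ has distribution $G$. Then
$\Delta_\tau(x)/C=\P\{S_{\tau'}>x\}-\P\{S_{\tau_0}>x\}$, and both $\tau'$ and $\tau_0$ belong
to $\T(G)$.

\begin{lemma}\label{lem:prol}
Let $\tau\in\T^*$ and $c>0$. For $k\ge1$, let $I_k=(u_k,v_k]$ be a bounded interval, let
$s_k\le r_k$ be integers, and put $B_k=\{\tau\le s_k,\ S_\tau\in I_k\}$. Suppose that
$$
u_k\to\infty,\quad r_k\to\infty,\quad\G(r_k)\ge c\G(u_k),\quad\P(B_k)\ge c\G(u_k).
$$
Let $T_k$ be auxiliary times with the distribution $G$ conditioned on
$(r_k,r_k+h_{1/2}(r_k)]$, and put
$$
\phi_k(x):=\P\{S_{T_k}>x\mid B_k\}-\P\{S_\tau>x\mid B_k\}
-\P\{S'_{T_k}>x\}+\P\{S'_\tau>x\mid B_k\}.
$$
Then $\sup_{x\ge u_k}|\phi_k(x)|\to0$. Consequently,
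\begin{equation}\label{star}
\liminf_{k\to\infty}\Bigl(\sup_{i>r_k-s_k}\P\{|S_i|\le v_k-u_k\}
+\max_{i\le s_k}\P\{S_i\in I_k\}\Bigr)\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|\phi_k(x_k)|\ge\gamma>0$ along a subsequence, with $x_k\ge u_k$. Passing to a
further subsequence, we may assume that the intervals $I_k$ are disjoint, and that so are the
ranges of the $T_k$. Thin $B_k$ to an event $B_k'$ of probability $\beta_k:=c\G(u_k)$.
These events are disjoint and belong to $\F_\tau$.

For a set $\mathcal K$ of indices, let $\sigma$ equal $T_k$ on $B_k'$ for $k\in\mathcal K$,
and let $\sigma=\tau$ elsewhere. Then $\sigma\ge\tau$ is $\F_\tau$-measurable and
$\P\{\sigma=i\}\le\P\{\tau=i\}+2G\{i\}$, so $\sigma\in\T^*$. By \eqref{Delta},
\begin{equation}\label{sumK}
\sum_{k\in\mathcal K}\beta_k\phi_k(x)=\Delta_\sigma(x)-\Delta_\tau(x)=o(\G(x)).
\end{equation}
Using \eqref{sumK} for finite sets, and the fact that $\beta_k\to0$, choose $k_1<k_2<\ldots$
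inductively so that, for every $l$,
$$
\Bigl|\sum_{i<l}\beta_{k_i}\phi_{k_i}(x_{k_l})\Bigr|\le\frac\gamma4\beta_{k_l},\qquad
2\sum_{i>l}\beta_{k_i}\le\frac\gamma4\beta_{k_l}.
$$
Take $\mathcal K=\{k_1,k_2,\ldots\}$. As $|\phi_k|\le2$, the sum in \eqref{sumK} at $x=x_{k_l}$
has modulus at least $\gamma\beta_{k_l}/2\ge\gamma c\G(x_{k_l})/2$. This contradiction proves
the first claim.

In particular, $\phi_k(u_k)-\phi_k(v_k)\to0$, which gives
$$
\P\{S_{T_k}\in I_k\mid B_k\}+\P\{S'_\tau\in I_k\mid B_k\}\ge1-o(1).
$$
By the strong Markov property at $\tau$ and the independence of $S'$, these two probabilities
are bounded by the two terms in \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prol}]
{\it Step 1: $G$ is long-tailed.}
Suppose that $G\{n\}\ge2c\G(n-1)$ for infinitely many $n$. Since $F$ is non-degenerate, there
is a $d\in(0,1]$ with $\delta:=\sup_x\P\{|\xi-x|\le d\}<1$. Let $I=(n-d,n]$.
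By the Kolmogorov--Rogozin inequality, $\sup_x\P\{|S_i-x|\le d\}\to0$ as $i\to\infty$.
Hence $\sup_i\P\{S_i\in I\}\to0$ as $n\to\infty$, and
$$
\P\{\tau_0\le n-1,\ S_{\tau_0}\in I\}=\P\{S_{\tau_0}\in I\}-o(\G(n-1))=G\{n\}+o(\G(n-1)).
$$
So Lemma \ref{lem:prol} applies to $\tau_0$ and $I$, with $s=r=n-1$. The first term in
\eqref{star} is at most $\delta$ and the second tends to zero, which is a contradiction.

\medskip
{\it Step 2: $\P\{\tau_0\le x<S_{\tau_0}\}=o(\G(x))$.}
Suppose that this probability is at least $5c\G(x)$ along a sequence $x\to\infty$, where
$0<c<1$. By Step 1, there are integers $s<x<r$ with $\G(s)\sim(1+c)\G(x)$ and
$\G(r)\sim c\G(x)$, and then $r-s\to\infty$. We have
$$
\P\{\tau_0\le s,\ x<S_{\tau_0}\le r\}\ge(3c-o(1))\G(x).
$$
So Lemma \ref{lem:prol} applies, with $c/2$ in place of $c$, to one of the two halves of the
interval $(x,r]$. Its length is at most $(r-s)/2$, so the first term in \eqref{star} tends to
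zero by the law of large numbers. For $i\le s$ and fixed $y>0$,
$$
\P\{S_i>x\}\,\G(s)\,\P\{\inf\nolimits_lS_l\ge-y\}\le\P\{S_{\tau_0}>x-y\}\sim\G(x).
$$
Letting $y\to\infty$, we see that the upper limit of the second term in \eqref{star} is at most
$1/(1+c)$. This is again a contradiction.

\medskip
{\it Step 3: for every $\tau\in\T^*$,}
\begin{equation}\label{sd}
\P\{\tau\le x<S_\tau\}+\P\{S_\tau\le x<\tau\}=o(\G(x)).
\end{equation}
For $\tau=\tau_0$, this follows from Step 2 and $\P\{S_{\tau_0}>x\}\sim\G(x)$.
Since the distribution of $\tau$ is bounded by $CG$, \eqref{sd} then holds with $S'$ in place
of $S$. So $\P\{S_\tau>x\}=\P\{\tau>x\}+o(\G(x))$ by \eqref{Delta}, and it suffices to bound
the first term in \eqref{sd}.

Suppose that it is at least $2c\G(x)$ at points $x=u_k\to\infty$, where $0<c<1$. Apply
Lemma \ref{lem:prol} with $s_k=r_k=\lfloor u_k\rfloor$ and with $v_k$ so large that
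$\P(B_k)\ge c\G(u_k)$. By what has just been proved for $S'$,
\begin{align*}
\P\{S'_{T_k}\le u_k\}&\le2\P\{S'_{\tau_0}\le u_k<\tau_0\}/\G(u_k)\to0,\\
\P\{S'_\tau>u_k\mid B_k\}&\le\P\{\tau\le u_k<S'_\tau\}/\P(B_k)\to0.
\end{align*}
As $S_\tau>u_k$ on $B_k$, we get $\phi_k(u_k)\le-1+o(1)$, contrary to the lemma.

\medskip
{\it Step 4: proof of \eqref{E}.}
Let $\P\{\sigma>i\}\le C\G(i)$ for all $i\ge0$, where $C>1$. We first prolong $\sigma$ to a time
in $\T^*$. Take an auxiliary variable $\omega$ that is uniform on $(0,1)$, and put
$\zeta=\P\{\sigma>i\}+\omega\P\{\sigma=i\}$ on the event $\{\sigma=i\}$. Then $\zeta$ is uniform
on $(0,1)$ and $\F_\sigma$-measurable. The time
$\widehat\sigma:=\min\{i\ge0:C\G(i)\le\zeta\}$ satisfies $\widehat\sigma\ge\sigma$ and
$\P\{\widehat\sigma=i\}\le CG\{i\}$.

Suppose that, along a sequence $n_k\to\infty$ and with $h_k=h_\eta(n_k)$, the events
$$
A_k:=\{\sigma=n_k,\ |Z_{n_k}|>\eps h_k\}
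$$
satisfy $\P(A_k)\ge c\G(n_k)$. The interval $(n_k,n_k+h_k]$ has $G$-measure at least
$\eta\G(n_k)$. So it contains an interval $I_k=(u_k,v_k]$ of length at most $\eps h_k/2$ with
$G(I_k)\ge\eta\G(n_k)/\lceil2/\eps\rceil$. Passing to a subsequence, we may assume that the
$I_k$ are disjoint.

On $A_k$, let $\tau$ equal an auxiliary time with the distribution $G$ conditioned on $I_k$.
Outside $\bigcup_kA_k$, let $\tau=\widehat\sigma$. By Step 1,
$\P(A_k)\le C\G(n_k-1)=O(G(I_k))$, so $\tau\in\T^*$. If $A_k$ occurs and
$|Z_\tau-Z_{n_k}|\le\eps h_k/2$, then $\tau\in I_k$ and $|S_\tau-\tau|>\eps h_k/2$.
Since $h_k\to\infty$, the law of large numbers gives
$$
\P\{\tau\in I_k,\ S_\tau\notin I_k\}\ge\P(A_k)\P\{Z^*_{h_k}\le\eps h_k/2\}\ge(c-o(1))\G(n_k).
$$
But the left side is $o(\G(n_k))$, by \eqref{sd} at the points $u_k$ and $v_k$.
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

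\bibitem{ALS} A. Ale\v skevi\v cien\.e, R. Leipus and J. \v Siaulys.
Tail behavior of random sums under consistent variation with applications to the compound
renewal risk model. {\it Extremes} 11 (2008), 261--279.

\bibitem{AKS} S. Asmussen, C. Kl\"uppelberg and K. Sigman.
Sampling at subexponential times, with queueing applications.
{\it Stochastic Process. Appl.} 79 (1999), 265--286.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels.
{\it Regular Variation}. Cambridge University Press, 1987.

\bibitem{DFK} D. Denisov, S. Foss and D. Korshunov.
Asymptotics of randomly stopped sums in the presence of heavy tails.
{\it Bernoulli} 16 (2010), 971--994.

\bibitem{FK0} S. Foss and D. Korshunov.
Sampling at a random time with a heavy-tailed distribution.
{\it Markov Process. Related Fields} 6 (2000), 543--568.

\bibitem{FK} S. Foss and D. Korshunov.
On extremes of a random walk with positive drift over an intermediate regularly varying
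time interval. arXiv preprint, July 2026.

\bibitem{HM} P. Hitczenko and S. Montgomery-Smith.
Measuring the magnitude of sums of independent random variables.
{\it Ann. Probab.} 29 (2001), 447--466.

\bibitem{HJ} J. Hoffmann-J{\o}rgensen.
Sums of independent Banach space valued random variables.
{\it Studia Math.} 52 (1974), 159--186.

\bibitem{JMZ} P. Jelenkovi\'c, P. Mom\v cilovi\'c and B. Zwart.
Reduced load equivalence under subexponentiality. {\it Queueing Syst.} 46 (2004), 97--112.

\bibitem{KP} A. N. Kolmogorov and Yu. V. Prokhorov.
On sums of a random number of random terms. {\it Uspekhi Mat. Nauk} 4:4 (1949), 168--172.

\bibitem{L} R. Lata{\l}a.
Estimation of moments of sums of independent real random variables.
{\it Ann. Probab.} 25 (1997), 1502--1513.

\bibitem{MS} S. J. Montgomery-Smith.
Comparison of sums of independent identically distributed random variables.
{\it Probab. Math. Statist.} 14 (1993), 281--285; arXiv:math/9310214.

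\bibitem{RS} C. Y. Robert and J. Segers.
Tails of random sums of a heavy-tailed number of light-tailed terms.
{\it Insurance Math. Econom.} 43 (2008), 85--92.

\bibitem{Schmidli} H. Schmidli.
Compound sums and subexponentiality. {\it Bernoulli} 5 (1999), 999--1012.

\bibitem{Stam} A. J. Stam.
Regular variation of the tail of a subordinated probability distribution.
{\it Adv. Appl. Probab.} 5 (1973), 308--327.

\bibitem{T} M. Talagrand. {\it The Generic Chaining}. Springer, 2005.

\end{thebibliography}

\end{document}
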